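\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QEDB}{\hfill\ensuremath{\square}\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}
\title[Conical Monge-Amp\`ere flows from arbitrary data]{Conical complex Monge-Amp\`ere flows from arbitrary plurisubharmonic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conical parabolic complex Monge-Amp\`ere equation along a simple normal crossing divisor, with arbitrary quasi-plurisubharmonic initial data. By comparing the approximating flows with a supercanonical envelope, we find the exact existence time, prove that the least singular solution is unique, and determine it up to an error of order $\log\log$ at its poles. Outside an explicit analytic set the solution is $C^{2,\alpha,\beta}$, including the endpoint $\alpha=1/\beta-1$ when $\beta>1/2$. As an application we obtain a formula for all Lelong numbers at positive times, which also applies to the twisted K\"ahler-Ricci flow without cone singularities.
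\end{abstract}

\maketitle

\section{Introduction}

The parabolic complex Monge-Amp\`ere equation is the scalar form of the K\"ahler-Ricci flow, and it is a basic tool for smoothing rough data. Song-Tian \cite{ST} and Sz\'ekelyhidi-Tosatti \cite{SzT} started it from continuous potentials. Guedj-Zeriahi \cite{GZ} constructed a maximal flow from a closed positive current and showed that it is smooth at once if the Lelong numbers vanish. T\^o \cite{To} extended this to general nonlinear terms. For positive Lelong numbers, Di Nezza-Lu \cite{DL} proved smoothness outside an analytic set (see also Dang \cite{Dang}), and the surviving singularities were recently studied by Di Nezza-Guedj-Lu \cite{DGL1,DGL2} and Qin \cite{Qin}. Less is known in the conical case. Liu-Zhang \cite{LZ} proved short time existence, uniqueness and $C^{2,\alpha,\beta}$-regularity along one smooth divisor, for a general nonlinear term and an initial Monge-Amp\`ere density in $L^p$, $p>1$. For the twisted conical K\"ahler-Ricci flow along a smooth divisor, Liu-Zhang-Zhang \cite{LZZ} reached data with zero Lelong numbers. Here we allow every initial potential.

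Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and write $dd^c=\sqrt{-1}\partial\bar\partial$. Let $D=\sum D_i$ be a simple normal crossing divisor, possibly empty, with defining sections $s_i$ such that $|s_i|\le1$. For $\beta_i\in(0,1)$ and a small $\delta>0$ put
\[
\omega_\beta=\omega_0+\delta\sum_i dd^c|s_i|^{2\beta_i},\qquad \mu=\frac{\omega_0^n}{\prod_i|s_i|^{2(1-\beta_i)}}.
\]
Let $\eta$ be a smooth closed real $(1,1)$-form, $\theta_t=\omega_0+t\eta$, and $T_{\max}=\sup\{t:\theta_t>0\}$. Given $\vp_0\in PSH(M,\omega_0)$, we consider
\begin{equation}\label{eq}
\frac{\partial\vp}{\partial t}=\log\frac{(\theta_t+dd^c\vp)^n}{\mu}+F(t,\vp,z),\qquad \vp(0)=\vp_0 .
\end{equation}
The function $F(t,r,z)$ is smooth on $[0,T_{\max})\times\mathbb R\times M$, and $F'=\partial F/\partial r$. Except in Theorem \ref{C}, we assume:
\begin{itemize}
\item[(F)] For $t$ in compact intervals, $F$, its derivatives of order at most two in $(r,z)$, and $\partial_tF/(1+|r|)$ are bounded.
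\end{itemize}

\begin{defi}
Let $0<T\le T_{\max}$. A \emph{solution} of \eqref{eq} on $[0,T)$ is an $L^1$-continuous family $\vp(t)\in PSH(M,\theta_t)$, with $\vp(0)=\vp_0$, that has the following property. For each compact interval $I\subset(0,T)$ there is a proper analytic set $Y\supset D$ such that, on $I\times(M\setminus Y)$, the function $\vp$ is smooth, $\theta_t+dd^c\vp>0$, and \eqref{eq} holds.
\end{defi}

Our results are expressed through the integrals
\[
J_t(\psi)=\int_M e^{(\psi-\vp_0)/t}\,d\mu .
\]
Recall that a K\"ahler current is a closed current that dominates a positive multiple of $\omega_0$. With $\sup\emptyset=0$, and a star for upper semicontinuous regularization, we set
\begin{align*}
T(\vp_0)&=\sup\{t<T_{\max}: J_t(\psi)<\infty\text{ for some K\"ahler current }\theta_t+dd^c\psi\},\\
T_*&=\inf\{t>0:e^{-\vp_0/t}\in L^1(\mu)\},\\
\Phi_t&=\big(\sup\{\psi\in PSH(M,\theta_t):J_t(\psi)\le1\}\big)^*.
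\end{align*}
By Skoda's theorem $T_*$ is finite, and it is zero exactly when $\vp_0$ has zero Lelong numbers. The function $\Phi_t$ is a supercanonical envelope in the sense of Tsuji \cite{Tsu} and Berman-Demailly \cite{BD}.

We say that a quasi-psh function has analytic singularities if it is smooth outside the zero set of a coherent ideal and locally equals $c\log\sum|f_k|^2+O(1)$, where the $f_k$ generate the ideal. Let $\K_t$ be the set of such functions $\psi$ for which $\theta_t+dd^c\psi$ is a K\"ahler current and $J_s(\psi)<\infty$ for some $s<t$. Put
\[
Z_t=\bigcap_{\psi\in\K_t}\{\psi=-\infty\},\qquad \ell_Y=\max\{1,-\log\operatorname{dist}(\cdot,Y)\},\qquad \ell_\emptyset=1.
\]

\begin{defi}
A solution on $[0,T)$, $T\le T(\vp_0)$, is \emph{minimally singular} if for each compact interval $I\subset(0,T)$ there is a proper analytic set $Y$ such that $\vp(t)\ge\Phi_t-\ep\ell_Y-C_\ep$ on $I\times(M\setminus Y)$ for every $\ep>0$.
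\end{defi}

The envelope $\Phi_t$ is bounded above, so solutions that are locally bounded for $t>0$ are minimally singular.

We approximate \eqref{eq} by the smooth equations
\begin{equation}\label{eqj}
\frac{\partial\vp_j}{\partial t}=\log\frac{(\theta_t+dd^c\vp_j)^n}{\mu_j}+F(t,\vp_j,z),\qquad \vp_j(0)=\vp_{0,j}.
\end{equation}
Here $\mu_j=\omega_0^n/\prod_i(|s_i|^2+\varepsilon_j^2)^{1-\beta_i}$ with $\varepsilon_j\searrow0$, and the $\vp_{0,j}$ are smooth, strictly $\omega_0$-psh, and decrease to $\vp_0$ \cite{BK}. Jensen's inequality bounds the limit from above by $\Phi_t$. The main point is a matching lower bound. To prove it we move each competitor for $\Phi_t$ a distance $\ep$ towards an element of $\K_t$, and show that this costs only $|\log\ep|$. We obtain the following theorem.

\begin{thm}\label{A}
Assume {\rm(F)}, and let $\vp_0\in PSH(M,\omega_0)$ be arbitrary.
\begin{enumerate}
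\item Equation \eqref{eq} has a solution on $[0,T)$ if and only if $T\le T(\vp_0)$. In that case it has exactly one minimally singular solution $\vp$, and every solution lies below $\vp$.
\item For $0<t<T(\vp_0)$, the set $Z_t$ is a proper analytic subset. On the open set $\{(t,x):x\notin Z_t\}$, the function $\vp$ is smooth outside $D$, and $\theta_t+dd^c\vp$ is locally uniformly equivalent to $\omega_\beta$. Moreover $\vp(t)$ is $C^{2,\alpha,\beta}$ on $M\setminus Z_t$ for every $\alpha\in(0,1)$ with $\alpha\le\min_i(1/\beta_i-1)$.
\item For each such $t$ there is a constant $C$ such that
\[
\Phi_t-C\log(1+\ell_{Z_t})\le\vp(t)\le\Phi_t+C\qquad\text{on }M\setminus Z_t .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The equation of \cite{LZ} has $\eta=0$. Then $T(\vp_0)=\infty$ for every $\vp_0$, as one sees by taking $\psi=0$. A term $\gamma r$ can be added to $F(r,z)$: the substitution $\tilde\vp=e^{-\gamma t}\vp$, $\tilde t=(1-e^{-\gamma t})/\gamma$ leads to \eqref{eq} with $\eta=-\gamma\omega_0$, and (F) is preserved. For $F=F(z)$, \eqref{eq} is the twisted conical K\"ahler-Ricci flow, and \cite{LZZ} treats the case $T_*=0$.

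For $D=\emptyset$ and $F=F(z)$, Di Nezza-Lu \cite{DL} assume $T_*<T_{\max}$ and prove uniqueness among solutions with the singularity type of the maximal one. To our knowledge the existence criterion in (1) and the estimate (3) are new in this case too. The condition $T_*<T_{\max}$ is not necessary. On $\mathbb P^1$, take $\int\omega_0=2\pi$, $\eta=-2\omega_0$ and $\omega_0+dd^c\vp_0=2\pi a\delta_p+(1-a)\omega_0$ with $\frac12\le a<1$. Then $T_{\max}=\frac12\le a=T_*$, while $T(\vp_0)=1-a$.
\end{rem}

\begin{rem}
Let $n=1$, $D=\emptyset$, $\eta=0$, $F=0$, and $\vp_0=a\log|s_p|^2$ with $a$ small, where $s_p$ defines a point $p$. Solving the smooth equation whose background form is the smooth part of $\omega_0+dd^c\vp_0$, and adding $\vp_0$, we get a solution that keeps its pole for all time. So uniqueness needs a condition at the poles. For $t<a$ and small $\ep$, the competitors $(a-t+\ep)\log|s_p|^2+t\log\ep-C$ give $\Phi_t\ge(a-t)\log|s_p|^2-t\log\ell_{\{p\}}-C$. Hence $J_t(\Phi_t)=\infty$, whereas $J_t(\vp(t))<\infty$ by Lemma \ref{jensen}. So the error in (3) cannot be replaced by a constant.

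The exponent $1/\beta_i-1$ is also sharp. Changing $\omega_0$ in its class changes the solution by a smooth function, and $\operatorname{Re}z_i$ is not $C^{2,\alpha,\beta}$ along $\{z_i=0\}$ for larger $\alpha$.
\end{rem}

Our first application describes the poles. For a prime divisor $E$ on a modification $M'\to M$, let $\nu_E$ be the generic Lelong number along $E$, normalized so that $\nu_E(\log|y|^2)=1$ if $E=\{y=0\}$. Let
\[
A_D(E)=1+\operatorname{ord}_EK_{M'/M}-\sum_i(1-\beta_i)\operatorname{ord}_ED_i>0
\]
be the log discrepancy.

\begin{thm}\label{B}
Let $\vp$ be the minimally singular solution and $0<t<T(\vp_0)$.
\begin{enumerate}
\item For every $E$, the number $\nu_E(\vp(t))$ is the minimum of $\nu_E(\psi)$ over all $\psi\in PSH(M,\theta_t)$ such that
\begin{equation}\label{val}
\nu_{E'}(\psi)\ge\nu_{E'}(\vp_0)-tA_D(E')\qquad\text{for all prime divisors $E'$ over $M$}.
\end{equation}
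\item Suppose that $T_*<T_{\max}$, which is automatic if $\eta=0$. Then $T(\vp_0)=T_{\max}$ and
\[
Z_t=\{x:\nu(\vp(s),x)>0\text{ for all }s\in(0,t)\}.
\]
The function $\vp(t)$ is bounded if and only if $t>T_*$, and then $Z_t=\emptyset$.
\end{enumerate}
\end{thm}

\begin{rem}
Suppose $D=\emptyset$, $\eta=0$ and $F=F(z)$. Di Nezza-Guedj-Lu \cite{DGL2} found the smoothing time $T_*$ and asked whether each local Arnold multiplicity decreases at unit speed. Qin \cite{Qin} disproved this, and computed the Lelong numbers for short time when the initial current is a normal crossing divisor satisfying a semipositivity condition. Part (1) gives the law for all data and all times. Part (2) says that each point carries a positive Lelong number before a certain time and is regular after it. When $T_*\ge T_{\max}$, we do not prove that regularity fails at every point of $Z_t$.
\end{rem}

The second application removes (F) for milder data.

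\begin{thm}\label{C}
Let $\eta=0$ and let $F(r,z)$ be smooth.
\begin{enumerate}
\item If $\vp_0$ has zero Lelong numbers and $F'$ is bounded above on $(-\infty,0]\times M$, then for some $T>0$ there is a unique solution on $[0,T)$ that is locally bounded for $t>0$.
\item If $\vp_0$ is bounded and $F$ is arbitrary, then for some $T>0$ there is a unique bounded solution on $[0,T)$. It is continuous on $[0,T)\times M$ if $\vp_0$ is continuous.
\end{enumerate}
In both cases the conclusions of Theorem \ref{A}(2) hold on all of $(0,T)\times M$.
\end{thm}

\begin{rem}
Potentials with $L^p$ density are continuous \cite{Kol}, so part (2) contains the main theorem of \cite{LZ}. The hypothesis on $F$ in part (1) is that of T\^o \cite{To}, who has $D=\emptyset$.
\end{rem}

Section 2 contains the estimates for \eqref{eqj}. In Section 3 we pass to the limit and prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section 4.

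\section{Estimates for the approximating equations with arbitrary initial data}

The positive constants $c,C$ may change from line to line and do not depend on $j$. We write $\|F\|$ for the supremum of $|F|$ over the compact time interval in use. An inequality between two quasi-psh functions holds everywhere once it holds almost everywhere, and we use this freely. If $\psi$ has analytic singularities along $Y$, the \L ojasiewicz inequality gives $c\ell_Y-C\le-\psi\le C\ell_Y$.

For $t=(1-\lambda)t_1+\lambda t_2$, H\"older's inequality reads
\begin{equation}\label{holder}
J_t\big((1-\lambda)\psi_1+\lambda\psi_2\big)^t\le J_{t_1}(\psi_1)^{(1-\lambda)t_1}J_{t_2}(\psi_2)^{\lambda t_2}.
\end{equation}
This also holds for $t_1=0$, $\psi_1=\vp_0$, with the first factor equal to $1$.

We use Demailly's approximation \cite[\S3]{Dem}; see also \cite[\S2]{DL}. If $dd^c\psi\ge\gamma$ for a smooth form $\gamma$, and $\delta>0$, there is $\psi'$ with analytic singularities such that
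\begin{equation}\label{dem}
\psi'\ge\psi-C,\qquad dd^c\psi'\ge\gamma-\delta\omega_0,\qquad\int_Me^{(\psi'-\psi)/\delta}d\mu<\infty .
\end{equation}
Indeed, the $m$-th approximant satisfies $\int e^{m(\psi'-\psi)}\omega_0^n<\infty$, and $\mu$ has density in $L^p$ for some $p>1$.

\begin{lem}\label{K}
If $\theta_t+dd^c\psi$ is a K\"ahler current and $J_s(\psi)<\infty$ for some $s<t$, then $\K_t$ has an element that is finite wherever $\psi$ has zero Lelong number. Moreover $\K_t\ne\emptyset$ for $0<t<T(\vp_0)$.
\end{lem}

\noindent{\bf Proof.} By H\"older's inequality, the function $\psi'$ in \eqref{dem} has $J_{s+\delta}(\psi')<\infty$. For small $\delta$ this proves the first assertion.

If $t<T(\vp_0)$, choose $\tau>t$ and a K\"ahler current $\theta_\tau+dd^c\psi$ with $J_\tau(\psi)<\infty$. For small $\delta$, the function $\psi_1=\psi+\delta\vp_0$ still defines a K\"ahler current. Since $\psi$ is bounded above, $J_{(1-\delta)\tau}(\psi_1)\le CJ_\tau(\psi)$. By \eqref{holder}, the first assertion applies to $(1-t/\tau)\vp_0+(t/\tau)\psi_1$ with $s=(1-\delta)t$. \QEDB

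If $J_t(\psi)\le1$, Jensen's inequality bounds $\int\psi\,\omega_0^n$ from above, and hence $\sup\psi$. So $\Phi_t$ is a $\theta_t$-psh function for $0<t<T(\vp_0)$, bounded above locally uniformly in $t$.

The smooth equation \eqref{eqj} has a solution on $[0,T_{\max})$ by the standard theory (see \cite{SzT,To}). Since $\vp_{0,j}$ decreases and $\mu_j$ increases, the maximum principle shows that $\vp_j$ decreases. We denote the limit by $\vp$.

\begin{lem}\label{jensen}
For $0<t\le\tau<T_{\max}$ we have $J_t(\vp(t))\le C$, where $C$ depends on $\tau$.
\end{lem}

\noindent{\bf Proof.} By Jensen's inequality in time and \eqref{eqj},
\[
\int_Me^{(\vp_j(t)-\vp_{0,j})/t}d\mu_j\le\frac1t\int_0^t\!\int_Me^{\dot\vp_j(s)}d\mu_j\,ds\le e^{\|F\|}\max_{0\le s\le\tau}\int_M\theta_s^n .
\]
Now apply Fatou's lemma. \QEDB

For the rest of this section, fix $t_0\in(0,T(\vp_0))$ and $\psi^*\in\K_{t_0}$ with $\psi^*\le0$. Put $Y=\{\psi^*=-\infty\}$ and $\ell=\ell_Y$. Choose an interval $I=[a,b]\subset(0,T_{\max})$, with $t_0$ in its interior, so short that $\theta_t+dd^c\psi^*\ge c\omega_0$ on $I$ and $J_s(\psi^*)<\infty$ for some $s<a$.

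The next proposition is the key estimate. The barrier in its proof has the shape of the one in \cite[Lemma 2.9]{GZ}. What is new is the choice of its final value and the dependence on $\ep$.

\begin{pro}\label{C0}
There is $C$ such that, for $t\in I$, $0<s\le t$, $0<\ep\le1$, and every $\psi\in PSH(M,\theta_t)$ with $J_t(\psi)\le1$,
\[
\vp_j(s)\ge\Big(1-\frac st\Big)\vp_0+\frac st\Big((1-\ep)\psi+\ep\psi^*+C\log\ep-C\Big)+ns\log\frac st .
\]
\end{pro}

\noindent{\bf Proof.} Let $w_0=(1-\ep)\psi+\ep\psi^*$, and define densities by
\[
g_1\omega_0^n=e^{(\psi-\vp_0)/t}\mu,\qquad g_2\omega_0^n=e^{(\psi^*-\vp_0)/t}\mu,\qquad g\,\omega_0^n=e^{(w_0-\vp_{0,j})/t}\mu_j .
\]
Then $\|g_1\|_{L^1}\le1$. By the choice of $I$ and H\"older's inequality, $\|g_2\|_{L^q}\le C$ for some $q>1$, uniformly on $I$. Since $g\le g_1^{1-\ep}g_2^\ep$, we get $\|g\|_{L^{1+\delta}}\le C$ with $\delta=\ep(1-1/q)$. The function $g$ is bounded and upper semicontinuous, so there is a smooth $\tilde g\ge g$ with $\|\tilde g\|_{L^{1+\delta}}\le C$.

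By Yau's theorem \cite{Yau} there are a constant $c_0\in[c,1]$ and a smooth $\phi$ with
\[
(\omega_0+dd^c\phi)^n=f\omega_0^n,\qquad f=c_0(1+\delta^{n+1}\tilde g),\qquad\sup\phi=0 .
\]
Ko\l odziej's theorem \cite{Kol} bounds $\|\phi\|_{L^\infty}$ in terms of $\int f\log^{n+1}(e+f)\,\omega_0^n$. We have $\delta^{n+1}\log^{n+1}y\le Cy^\delta$ for $y\ge1$, so this integral is bounded independently of $\ep$. Thus $-C\le\phi\le0$.

Take $c$ with $\theta_t+dd^c\psi^*\ge c\omega_0$, and put
\[
w=w_0+c\ep\phi+t\log\big(c_0(c\ep)^n\delta^{n+1}\big),\qquad\gamma=c\ep(\omega_0+dd^c\phi).
\]
Then
\[
w\ge w_0+C\log\ep-C,\qquad\theta_t+dd^cw\ge\gamma,\qquad\gamma^n\ge e^{(w-\vp_{0,j})/t}\mu_j .
\]
Consider the upper semicontinuous function on $[0,t]\times M$ given by $W(0)=\vp_{0,j}$ and
\[
W(s)=\Big(1-\frac st\Big)\vp_{0,j}+\frac stw+ns\log\frac st-(n+1+\|F\|)s .
\]
It satisfies $\theta_s+dd^cW(s)\ge(s/t)\gamma$ in the sense of currents. Suppose that $W-\vp_j$ has a positive maximum at $(s,x)$. Then $s>0$ and $w(x)$ is finite. A smooth function that touches a psh function from above has nonnegative complex Hessian at the contact point. Hence $\theta_s+dd^c\vp_j(s)\ge(s/t)\gamma$ at $x$. By \eqref{eqj},
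\[
\dot\vp_j\ge n\log\frac st+\frac{w-\vp_{0,j}}t-\|F\|=\dot W+1\qquad\text{at }(s,x).
\]
This contradicts $\dot W\ge\dot\vp_j$. So $W\le\vp_j$, which gives the result. \QEDB

In particular,
\begin{equation}\label{two}
\psi^*-C\le\vp_j\le\vp_1\le C\qquad\text{on }I\times M .
\end{equation}

Next we recall the regularized cone metrics $\hat\omega_j=\omega_0+dd^c\chi_j\ge\frac12\omega_0$ of \cite{CGP}. In charts where $D=\{z_1\cdots z_k=0\}$, they are uniformly equivalent to
\[
g_j=\sum_{i\le k}(|z_i|^2+\varepsilon_j^2)^{\beta_i-1}|dz_i|^2+\sum_{i>k}|dz_i|^2 .
\]
Put $f_j=\log(\hat\omega_j^n/\mu_j)$. Guenancia-P\u aun \cite[\S\S3--5]{GP} construct smooth functions $\Psi_j$ such that $|\chi_j|+|f_j|+|\Psi_j|\le C$ and the form $\gamma_j=C\hat\omega_j+dd^c\Psi_j$ satisfies
\[
\gamma_j\ge0,\qquad dd^cf_j\le\gamma_j,\qquad\sqrt{-1}\,\Theta(\hat\omega_j)\ge-\gamma_j\otimes\mathrm{Id}.
\]
Let $\omega$ be any K\"ahler metric, $S=\tr_{\hat\omega_j}\omega$ and $\tilde S=\tr_\omega\hat\omega_j$. By Steps 1 and 2 in the proof of \cite[Proposition 2.1]{GP}, the curvature bound implies
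\begin{equation}\label{GP}
\Delta_\omega(\log S+\Psi_j)\ge S^{-1}\Delta_{\hat\omega_j}\log\frac{\omega^n}{\hat\omega_j^n}-C\tilde S .
\end{equation}

From now on $\omega=\theta_t+dd^c\vp_j$ and $\Delta=\Delta_\omega$. As in \cite{DL}, we apply the maximum principle with a singular weight. For a small $\delta>0$ we have $\theta_t+(1+\delta)dd^c\psi^*\ge c\omega_0$ on $I$. With this $c$ and a large $C_0$, set
\[
u=\vp_j-(1+\delta)\psi^*-c\chi_j+C_0 .
\]
By \eqref{two} and \eqref{eqj}, on $I\times(M\setminus Y)$ we have
\begin{gather}
c\ell\le u\le C\ell,\qquad\heat u\ge\dot\vp_j-n+c\tilde S,\label{u}\\
\heat\dot\vp_j=\tr_\omega\eta+\partial_tF+F'\dot\vp_j,\qquad|\tr_\omega\eta|\le C\tilde S,\qquad|\partial_tF|\le C\ell .\label{dot}
\end{gather}
Each estimate below holds after moving $a$ slightly to the right. We keep the name $I$ for the smaller interval.

\begin{lem}\label{time}
We have $|\dot\vp_j|\le C\ell$ on $I\times(M\setminus Y)$.
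\end{lem}

\noindent{\bf Proof.} The function $H=(t-a)\dot\vp_j-Au$ tends to $-\infty$ near $Y$. At a positive maximum we have $t>a$ and $\dot\vp_j>0$. For large $A$, \eqref{u} and \eqref{dot} then give $0\le(C-A)\dot\vp_j+C\ell+An$, so $\dot\vp_j\le\ell+2n$. By \eqref{u} this makes $H$ negative if $A$ is large. Hence $H\le0$, which is the upper bound.

The function $H=\dot\vp_j+Au-n\log(t-a)$ tends to $+\infty$ near $Y$ and as $t\to a$. For a fixed large $A$, at its minimum
\[
0\ge(A+F')\dot\vp_j+\tilde S-C\ell-\frac n{t-a}.
\]
Since $\omega^n/\hat\omega_j^n=e^{\dot\vp_j-F-f_j}$, we have $\tilde S\ge ce^{-\dot\vp_j/n}$. It follows that $e^{-\dot\vp_j/n}\le C\ell/(t-a)$ at this point. Thus $H\ge Au-n\log(C\ell)\ge-C$ there, and therefore everywhere. \QEDB

The following gradient estimate is standard.

\begin{lem}\label{grad}
On a complete manifold with $\Ric\ge0$, every smooth function $h$ satisfies
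\[
|\nabla h|(x)\le C\Big(R^{-1}\sup_{B_R(x)}|h|+R\sup_{B_R(x)}|\Delta h|\Big),
\]
where $C$ depends only on the dimension.
\end{lem}

\noindent{\bf Proof.} We may take $R=1$. Let $\zeta$ be a cut-off function on $B_1(x)$, equal to $1$ on $B_{1/2}(x)$. Let $P_s$ be the heat semigroup and $w(t)=\int_0^tP_s(\zeta\Delta h)\,ds$. The bound $|\nabla P_sq|\le(2s)^{-1/2}\sup|q|$ \cite{BGL} controls $\nabla w(1)$. The function $h+w$ is a bounded solution of the heat equation on $(0,1]\times B_{1/2}(x)$, so the local estimate of \cite{SZ} controls its gradient at $(1,x)$. \QEDB

The second derivative of $F$ produces a gradient term in the Laplacian estimate. In \cite{LZ} it is handled by a separate maximum principle for the gradient. We compare with the flow for $F=0$ instead.

\begin{pro}\label{lap}
On $I\times(M\setminus Y)$,
\[
e^{-C\ell}\hat\omega_j\le\theta_t+dd^c\vp_j\le e^{C\ell}\hat\omega_j,\qquad|\partial\vp_j|_{\hat\omega_j}\le e^{C\ell}.
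\]
\end{pro}

\noindent{\bf Proof.} The first estimate implies the second. Indeed, $g_j$ is complete on $\mathbb C^n$, has nonnegative curvature, and dominates a fixed multiple of the Euclidean metric in the chart. So Lemma \ref{grad} applies with $R=ce^{-\ell(x)}$. Also $|\log(\omega^n/\hat\omega_j^n)|\le C\ell$ by Lemma \ref{time}. It is therefore enough to prove $\log S\le C\ell$.

We use \eqref{GP}, the identity $\log(\omega^n/\hat\omega_j^n)=\dot\vp_j-F-f_j$, and the inequalities $S^{-1}\le\tilde S$ and $S^{-1}\tr_{\hat\omega_j}\gamma_j\le\tr_\omega\gamma_j$. They give
\begin{equation}\label{logS}
\heat(\log S+2\Psi_j)\le C\tilde S+S^{-1}\Delta_{\hat\omega_j}\big[F(t,\vp_j,z)\big].
\end{equation}
We run the argument below twice. The first time $F=0$, and all terms that involve $C_1$, $C_2$ or $h$ are absent. This proves the proposition for the solution $\vp_j^\circ$ of \eqref{eqj} with $F=0$.

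For general $F$, put $\xi=\vp_j-\vp_j^\circ$. Then $|\xi|\le b\|F\|$ by the maximum principle, and $|\dot\xi|\le C\ell$ by Lemma \ref{time}. By (F), the gradient bound for $\vp_j^\circ$, and $|\partial\xi|^2_{\hat\omega_j}\le S|\partial\xi|^2_\omega$, the right side of \eqref{logS} is at most
\[
C(1+\tilde S)+C_1|\partial\xi|_\omega^2+S^{-1}e^{C_2\ell}.
\]
Let $h(\xi)=\frac12C_1(\xi-b\|F\|)^2$. Since $h'\le0$,
\[
\heat h(\xi)=h'\big(\dot\xi-n+\tr_\omega(\theta_t+dd^c\vp_j^\circ)\big)-C_1|\partial\xi|_\omega^2\le C\ell-C_1|\partial\xi|_\omega^2 .
\]
Consider
\[
H=(t-a)\big(\log S+2\Psi_j+h(\xi)\big)-Au
\]
at a maximum point. If $t=a$ or $S\le e^{C_2\ell}$ there, then $H\le0$ for large $A$. Otherwise
\[
0\le\log S+C\ell+C\tilde S-A(\dot\vp_j-n+c\tilde S),\qquad\log S\le(n-1)\log\tilde S+C\ell .
\]
For large $A$ we deduce $\tilde S\le CA\ell$, and so $\log S\le(n-1)\log A+C\ell$, with $C$ independent of $A$. By \eqref{u}, $H$ is then bounded above if $A$ is large. Hence $(t-a)\log S\le C\ell$ everywhere. \QEDB

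By the parabolic Evans-Krylov and Schauder estimates, in the form of \cite[\S1.4]{To}, all derivatives of $\vp_j$ are now uniformly bounded on compact subsets of $(a,b)\times(M\setminus(Y\cup D))$. Near $D$ we need one more estimate.

\begin{lem}\label{graddot}
We have $|\partial\dot\vp_j|_{\hat\omega_j}\le C$ on each compact subset of $(a,b)\times(M\setminus Y)$.
\end{lem}

\noindent{\bf Proof.} We work in a small ball away from $Y$. There $\omega$ is uniformly equivalent to $\hat\omega_j$, and $\vp_j$, $\dot\vp_j$, $|\partial\vp_j|_\omega$ are bounded. Write $\eta=dd^c\zeta$ and $v=\dot\vp_j+\zeta$. By \eqref{dot}, $\heat v=q$ with $q=\partial_tF+F'\dot\vp_j$. We have $|q|\le C$ and $|\partial q|\le C(1+|\partial v|)$. Moreover
\[
\partial_t\omega+\Ric\omega=\eta+dd^c[F]+\Ric\omega_0+\sum_i(1-\beta_i)dd^c\log(|s_i|^2+\varepsilon_j^2)\ge-C\omega .
\]
Bochner's formula gives
\[
\heat|\partial v|^2\le-|\nabla\nabla v|^2-|\nabla\bar\nabla v|^2+C(1+|\partial v|^2).
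\]
Let $\phi$ be a fixed space-time cut-off function. Its gradient and Laplacian are bounded because $\omega\ge c\omega_0$. Therefore $\heat(\phi^2|\partial v|^2+Av^2)\le-|\partial v|^2+C$ for large $A$, and the maximum principle finishes the proof. \QEDB

\section{Existence, uniqueness and regularity for the conical equation}

We first let $j$ tend to infinity.

\begin{pro}\label{exist}
If $T(\vp_0)>0$, then $\vp=\lim\vp_j$ is a minimally singular solution on $[0,T(\vp_0))$. It satisfies parts {\rm(2)} and {\rm(3)} of Theorem \ref{A}, except possibly the $C^{2,\alpha,\beta}$-regularity.
\end{pro}

\noindent{\bf Proof.} The set $Z_t$ is an intersection of analytic sets, and it is proper by Lemma \ref{K}. If $x\notin Z_{t_0}$, apply Section 2 with a $\psi^*$ that is finite at $x$. Then $\psi^*\in\K_t$ for $t$ near $t_0$. Near $(t_0,x)$, the limit $\vp$ is smooth outside $D$, solves \eqref{eq}, and defines a metric equivalent to $\omega_\beta$. A compact time interval is covered by finitely many intervals $I$, so $\vp$ has the smoothness required of a solution and is $L^1$-continuous for $t>0$. Continuity at $t=0$ follows from $\vp\le\vp_j$ and Proposition \ref{C0} with $\ep=1$.

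Lemma \ref{jensen} gives $\vp(t)\le\Phi_t+C$. Taking $s=t$ and the supremum over $\psi$ in Proposition \ref{C0}, we find on $I\times(M\setminus Y)$
\[
\vp(t)\ge(1-\ep)\Phi_t+\ep\psi^*+C\log\ep-C\ge\Phi_t-C\ep\ell_Y+C\log\ep-C .
\]
The choice $\ep=1/\ell_Y(x)$ at each point $x$ gives $\vp(t)\ge\Phi_t-C\log(1+\ell_Y)$. So $\vp$ is minimally singular. Finally, $Z_t$ is the intersection of finitely many such sets $Y_m$, and $\min_m\ell_{Y_m}\le C\ell_{Z_t}$ by the \L ojasiewicz inequality. This proves (3). \QEDB

For uniqueness we need a comparison principle with poles; compare \cite[Theorem 1.13]{DGL1}. Since $F$ is neither monotone nor concave, we let the weight of the barrier grow in time. Write $\mathcal M(v)=\log((\theta_t+dd^cv)^n/\mu)$, and fix $L>0$ with $F'\le L$.

\begin{lem}\label{comp}
Let $[a,b]\subset[0,T_{\max})$, let $Y\supset D$ be a proper analytic set, $\ell=\ell_Y$, and $\kappa\ge0$. On $[a,b]\times(M\setminus Y)$, let $v$ and $w_j$ be smooth and strictly $\theta_t$-psh, with $w_j\searrow w$ and
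\[
\dot v\ge\mathcal M(v)+F(t,v,z),\qquad\dot w_j\le\mathcal M(w_j)+F(t,w_j,z)+\kappa+o(1),
\]
where $o(1)\to0$ locally uniformly as $j\to\infty$. Assume the following.
\begin{itemize}
\item[(a)] For every $\ep>0$ we have $w\le v+\ep\ell+C_\ep$.
\item[(b)] Locally in $t$, there is $\psi\in C^\infty(M\setminus Y)$ with $\theta_t+dd^c\psi\ge c\omega_0$ and $v\ge\psi+c\ell$.
\end{itemize}
Then $m(t)=\sup_{M\setminus Y}(w(t)-v(t))_+$ satisfies $m(t)\le e^{L(t-a)}\big(m(a)+\kappa(t-a)\big)$.
\end{lem}

\noindent{\bf Proof.} The conclusion can be iterated over consecutive intervals, so we may assume that one $\psi$ works on $[a,b]$. Let $\delta>0$ and $\ep=\ep_0e^{K(t-a)}<1$. Set
\[
W_j=(1-\ep)w_j+\ep\psi,\qquad G_j=e^{-L(t-a)}(W_j-v)-(\kappa+\delta)(t-a).
\]
The limit $G$ of the $G_j$ is at most $m(a)$ at $t=a$. By (a) and (b) it tends to $-\infty$ near $Y$. Suppose that $\sup G>m(a)$, and choose $R$ large. By Dini's argument, for large $j$ the maximum of $G_j$ on $[a,b]\times\{\ell\le R\}$ is positive and is attained where $t>a$ and $\ell<R$. At that point $w_j>W_j>v\ge\psi+c\ell$, $dd^cW_j\le dd^cv$, and
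\begin{equation}\label{max}
\dot W_j-\dot v\ge L(W_j-v)+\kappa+\delta .
\end{equation}
The concavity of $\log\det$ and the inclusion $D\subset Y$ give $\mathcal M(v)\ge(1-\ep)\mathcal M(w_j)-C\ep\ell$. Hence
\begin{align*}
\dot W_j-\dot v&\le F(t,w_j,z)-F(t,v,z)+C\ep\ell+\kappa+o(1)-K\ep(w_j-\psi)\\
&\le L(W_j-v)+\kappa+o(1)+\ep\big(C\ell-(K-L)(w_j-\psi)\big).
\end{align*}
For $K=L+C/c$ and large $j$ this contradicts \eqref{max}. So $G\le m(a)$, and we let $\ep_0,\delta\to0$. \QEDB

By \cite[Lemma 2.1]{DP}, for every proper analytic set $Y$ there is a quasi-psh function $\rho_Y$ with analytic singularities exactly along $Y$.

\begin{pro}\label{maximal}
If $v$ is a solution on $[0,T)$, then $v\le\vp$ and $T\le T(\vp_0)$.
\end{pro}

\noindent{\bf Proof.} Since $\mu_j\le\mu$, the function $\vp_j$ is a supersolution of \eqref{eq}. It satisfies (b) with $\psi=c\rho_Y-C$. Apply Lemma \ref{comp} to this supersolution and the subsolution $v$ on $[\delta,\tau]$, where $\tau<T$. By Hartogs' lemma, $\sup(v(\delta)-\vp_j(\delta))_+\to0$ as $\delta\to0$. So $v\le\vp_j$ for every $j$.

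Let $0<t<T$. Then $J_t(v(t))<\infty$ by Lemma \ref{jensen}. Also $v(t)$ has positive non-pluripolar Monge-Amp\`ere mass, because it defines a K\"ahler metric on an open set. A $\theta_t$-psh function of positive mass lies above the potential $\psi$ of some K\"ahler current $\theta_t+dd^c\psi$ (\cite[Lemma 4.3]{DDL}, \cite[Proposition 3.6]{DX}). Then $J_t(\psi)<\infty$, and so $t\le T(\vp_0)$. \QEDB

The difficulty in the uniqueness proof is that the initial value is attained only in $L^1$. We overcome it by rescaling time.

\begin{pro}\label{unique}
Every minimally singular solution $v$ on $[0,T)$ equals $\vp$.
\end{pro}

\noindent{\bf Proof.} Fix $\tau<T$. On compact subintervals of $(0,\tau]$, the function $v$ satisfies (b) for a large enough $Y$. Indeed $\Phi_t\ge\psi^*-C$, so we can take $\psi=\psi^*+c\rho_Y-C$. Condition (a) holds for any $\theta_t$-psh family $w$ with $J_t(w(t))\le C$, since then $w(t)\le\Phi_t+C$. All functions $w$ below have this property, by Lemma \ref{jensen}, Proposition \ref{maximal} and \eqref{holder}.

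Let $0<\delta<s<\tau$ and $\lambda=(s-\delta)/(\tau-\delta)$. On $[\delta,s]$, the function
\[
w(t)=(1-\lambda)v(\delta)+\lambda\,v\Big(\delta+\frac{t-\delta}\lambda\Big)
\]
is $\theta_t$-psh and is a subsolution with error $\kappa=2\|F\|-n\log\lambda$. Also $w(\delta)=v(\delta)$. We apply Lemma \ref{comp} and let $\delta\to0$. With $\lambda=s/\tau$ from now on, we obtain
\begin{equation}\label{start}
v(s)\ge(1-\lambda)\vp_0+\lambda v(\tau)-\sigma(s),\qquad\sigma(s)=e^{L\tau}s\,(2\|F\|-n\log\lambda).
\end{equation}

Next, on $[s,\tau]$ consider
\[
w_j(t)=(1-\lambda)\,\vp_j\Big(\frac{t-s}{1-\lambda}\Big)+\lambda v(\tau).
\]
These functions satisfy the hypotheses of Lemma \ref{comp} with $\kappa=2\|F\|-n\log(1-\lambda)$, because $\mu_j/\mu\to1$ locally uniformly outside $D$. By \eqref{start}, $m(s)\le\sigma(s)$. Letting $s\to0$ in the conclusion of the lemma, we get
\[
\vp(t)\le v(t)+2e^{L\tau}\|F\|\,t .
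\]

Finally we apply the lemma on $[\delta,\tau]$ with $w=\vp$ and $\kappa=0$. Now $m(\delta)\le C\delta$, so $\delta\to0$ gives $\vp\le v$. The reverse inequality is Proposition \ref{maximal}. \QEDB

It remains to prove the regularity along $D$. On $\mathbb C^n$ let $D_i=\{z_i=0\}$ for $i\le k$, and
\[
g_\beta=\sum_{i\le k}|z_i|^{2\beta_i-2}|dz_i|^2+\sum_{i>k}|dz_i|^2,\qquad\alpha_*=\min\Big\{1,\min_{i\le k}\Big(\frac1{\beta_i}-1\Big)\Big\}.
\]
For $i\le k$ put $r_i=|z_i|^{\beta_i}/\beta_i$, $\vartheta_i=\arg z_i$ and $e_i=dr_i+\sqrt{-1}\beta_ir_id\vartheta_i$. For $i>k$ put $e_i=dz_i$. Following Donaldson \cite{Don}, a form is $C^{\alpha,\beta}$ if its coefficients in this coframe are $\alpha$-H\"older for $g_\beta$, and those involving exactly one of $e_i,\bar e_i$ vanish on $D_i$ for $i\le k$. A function $U$ is $C^{2,\alpha,\beta}$ if $U$, $\partial U$ and $\partial\bar\partial U$ are $C^{\alpha,\beta}$. Smooth functions have this property for $\alpha\le\alpha_*$.

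The proof of the next proposition follows the harmonic replacement method of Tian \cite{Tian}. We give the details because we need crossings, a Lipschitz right side, and the endpoint exponent. For elliptic equations along a smooth divisor, see also \cite{CW} and the expansions in \cite{YZ}.

\begin{pro}\label{reg}
Let $U$ be smooth outside $D$ in a neighbourhood of $0$, and let $\omega=dd^cU$ be uniformly equivalent to $g_\beta$. Suppose that $U$ and $f=\log(\omega^n/g_\beta^n)$ have bounded gradient with respect to $g_\beta$. Then $U$ is $C^{2,\alpha,\beta}$ near $0$ for every $\alpha\in(0,1)$ with $\alpha\le\alpha_*$.
\end{pro}

\noindent{\bf Proof.} Norms, balls and $\nabla$ refer to $g_\beta$. In the coordinates $r_ie^{\sqrt{-1}\vartheta_i}$ this metric is equivalent to the Euclidean one. So Morrey's lemma and the De Giorgi-Nash-Moser theory apply to functions, and $D$ has zero capacity.

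Let $G=(g_{p\bar q})$ be the matrix of $\omega$ in the multivalued flat coordinates $z_i^{\beta_i}/\beta_i$. Around $D_i$, an entry has holonomy $1$ or $e^{\pm2\pi\sqrt{-1}\beta_i}$. In the second case we call it twisted at $D_i$. For such an entry, Fourier expansion in $\vartheta_i$ gives
\begin{equation}\label{wirt}
\int r_i^{-2}|g_{p\bar q}|^2\le C\int|\nabla G|^2\qquad\text{on balls centred on }D_i .
\end{equation}

\emph{Step 1: the equation for $G$.} Differentiating $\log\det G=f$ twice gives
\[
g^{m\bar l}\partial_m\partial_{\bar l}\,g_{i\bar j}=g^{m\bar q}g^{p\bar l}\,\partial_ig_{m\bar l}\,\partial_{\bar j}g_{p\bar q}+f_{i\bar j}.
\]
The matrix $\mathsf a=(e^fg^{m\bar l})$ is divergence free, and $e^ff_{i\bar j}=\partial_i(e^ff_{\bar j})-e^ff_if_{\bar j}$. Hence, outside $D$,
\begin{equation}\label{sys}
\operatorname{div}(\mathsf a\nabla G)=Q+\operatorname{div}X+X' .
\end{equation}
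Here $X$ and $X'$ are bounded, and $Q\ge0$ satisfies $c|\nabla G|^2\le\tr Q\le C|\nabla G|^2$. Put $S=\tr G$. For cut-off functions $\phi$ that vanish near $D$, the trace of \eqref{sys} gives
\begin{equation}\label{cac}
\int\phi^2|\nabla G|^2\le C\int\phi|\nabla\phi|(|\nabla S|+1)+C\int\phi^2 .
\end{equation}
Since $D$ has zero capacity, it follows that $\nabla G\in L^2_{\rm loc}$. Then \eqref{cac} holds for all cut-off functions, and \eqref{sys} can be tested against bounded $W^{1,2}_0$ sections.

\emph{Step 2: $G$ is close to a parallel metric near $0$.} All balls in this step are centred at $0$. The function $h=\sup_{B_{4R}}S-S\ge0$ is a supersolution on $B_{4R}$, up to the terms $X,X'$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, its mean on $B_{2R}$ is at most
\[
C\Big(\sup_{B_{4R}}S-\sup_{B_R}S+R\Big),
\]
which tends to $0$ with $R$. Testing with $\phi^2/(h+R)$ gives $\int_{B_{2R}}|\nabla\log(h+R)|^2\le CR^{2n-2}$. As $h$ is bounded, the Cauchy-Schwarz inequality yields $\int_{B_{2R}}|\nabla S|=o(R^{2n-1})$. By \eqref{cac},
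\[
\int_{B_R}|\nabla G|^2=o(R^{2n-2}).
\]
By Poincar\'e's inequality and \eqref{wirt}, there is a parallel metric $P$ such that the mean of $|G-P|^2$ on $B_R$ tends to $0$ along a sequence $R\to0$. In particular $\log\det P=f(0)$.

By \eqref{sys}, $\tr(P^{-1}G)-n$ is a subsolution up to the terms $X,X'$. So it is at most $o(1)$ on $B_{R/2}$ \cite[Theorem 8.17]{GT}. Since $\det(P^{-1}G)\to1$, we conclude that $G(x)\to P$ as $x\to0$. After rescaling $z_1,\dots,z_k$ and changing the other coordinates linearly, we may assume $P=g_\beta$.

\emph{Step 3: decay on cone balls.} Call $B_R(x)$ a cone ball if, for each $i\le k$, either $r_i(x)=0$ or $r_i(x)\ge KR$. For a large fixed $K$, such a ball is isometric to a ball about the vertex of a product of flat two-dimensional cones and a Euclidean space. Let $P$ be a parallel metric on it with $|G-P|\le\ep$. Put $N_x(R)=\|\nabla G\|_{L^2(B_R(x))}$, where norms and balls are those of $P$. We claim that
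\begin{equation}\label{decay}
N_x(R/2)\le\big(2^{-(n-1+\alpha_*)}+C\sqrt\ep\big)N_x(R)+CR^n .
\end{equation}

Let $H$ minimize $\int_{B_R}|\nabla H|^2$ among sections with $H-G\in W^{1,2}_0$. Projection onto $\{|\cdot-P|\le\ep\}$ does not increase the energy, so $|H-P|\le\ep$. With $P$ as the background metric, $\mathsf a$ is within $C\ep$ of the identity. Testing \eqref{sys} with $G-H$, we get
\[
\int_{B_R}|\nabla(G-H)|^2\le C\ep N_x(R)^2+CR^{2n}.
\]
Expansion in eigensections of the link writes $H$ as a sum of homogeneous harmonic sections of degrees $d\ge0$. Their gradients are orthogonal on every concentric ball, and those of degree $0$ are parallel. So \eqref{decay} follows once we know that $d>0$ implies $d\ge\alpha_*$.

A homogeneous harmonic section of degree $d$ is an eigensection, with eigenvalue $d$, of the Ornstein-Uhlenbeck operator $-\Delta+R\partial_R$ in Gaussian $L^2$. On each entry this operator is the sum of the corresponding operators on the factors. On a Euclidean factor the eigenvalues are the nonnegative integers. On a cone of angle $2\pi\beta_i$, with holonomy $e^{2\pi\sqrt{-1}\gamma}$ and $\gamma\in\{0,\pm\beta_i\}$, they are
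\[
|m+\gamma|/\beta_i+2l,\qquad m\in\mathbb Z,\quad l=0,1,2,\dots
\]
All the nonzero ones are at least $\alpha_*$. This proves the claim.

\emph{Step 4: H\"older continuity.} Let $\alpha<\alpha_*$ and $P=g_\beta$. By Step 2, $\ep$ is as small as we like near $0$. Iterating \eqref{decay} gives, on cone balls,
\begin{equation}\label{mono}
R_1^{-(n-1+\alpha)}N_x(R_1)\le C\big(R^{-(n-1+\alpha)}N_x(R)+1\big)\qquad(R_1\le R).
\end{equation}
For a general point $x$, remove the intervals $[r_i(x)/K',K'r_i(x)]$ from the range of radii, where $K'$ is large and fixed. At most $k+1$ intervals remain. For $R$ in one of them, let $x'$ be obtained from $x$ by setting $z_i=0$ whenever $r_i(x)<R/K'$. The point $x'$ depends only on the interval. We have $B_{R/2}(x')\subset B_R(x)\subset B_{2R}(x')$, and the last ball is a cone ball. So \eqref{mono} holds at $x$ within each remaining interval, and it holds trivially across the removed ones. Therefore
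\begin{equation}\label{morrey}
N_x(R)\le CR^{n-1+\alpha}\qquad\text{for all $x$ near $0$ and all small $R$}.
\end{equation}

Let $v$ be a coefficient of $\omega$ in the coframe $(e_i)$. Since $|d|v||\le C|\nabla G|$, Morrey's lemma shows that $|v|$ is $C^\alpha$. If the entry is twisted at $D_i$, then $|v|$ vanishes on $D_i$ by \eqref{wirt}, so $|v|\le Cr_i^\alpha$. Hence $|dv|\le C|\nabla G|+C\sum_ir_i^{\alpha-1}$. The right side obeys the bound \eqref{morrey}, and so $v$ is $C^\alpha$. Thus $\omega$ is $C^{\alpha,\beta}$.

\emph{Step 5: the endpoint and the gradient.} Suppose $\alpha_*<1$. On a cone ball $B_R(x)$, the entries twisted at the divisors through $x$ vanish at $x$. So $G(x)$ extends to a parallel metric $P$, and \eqref{decay} holds with $\ep=CR^\alpha$. Over dyadic radii, both $\prod(1+CR^{\alpha/2})$ and $\sum R^{1-\alpha_*}$ converge. Hence \eqref{mono} holds with $\alpha=\alpha_*$, and so does the rest of Step 4.

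Finally, $\partial U$ is bounded, its entries have the same possible holonomies, and $\Delta_{g_\beta}\partial U=\partial S$ is the divergence of a bounded tensor. A cut-off argument as in Step 1 puts $\partial U$ in $W^{1,2}_{\rm loc}$. Then \eqref{decay} holds for $\partial U$ with $\ep=0$, and the same iteration applies. \QEDB

\noindent{\bf Proof of Theorem \ref{A}.} By Propositions \ref{exist}, \ref{maximal} and \ref{unique}, only the $C^{2,\alpha,\beta}$-regularity is left. Near a point of $D\setminus Z_t$, let $U$ be the sum of $\vp(t)$ and a local potential of $\theta_t$. Then $f$ differs from $\dot\vp-F(t,\vp,z)$ by a smooth function. Proposition \ref{lap} and Lemma \ref{graddot} give the hypotheses of Proposition \ref{reg}. \QEDB

\section{Proofs of Theorems \ref{B} and \ref{C}}

\noindent{\bf Proof of Theorem \ref{B}.} (1) We first show that, for quasi-psh functions $\psi_1,\psi_2$,
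\begin{equation}\label{easy}
\int_Me^{(\psi_1-\psi_2)/t}d\mu<\infty\quad\Longrightarrow\quad\nu_E(\psi_1)\ge\nu_E(\psi_2)-tA_D(E).
\end{equation}
Near a very general point of $E=\{y=0\}$, Siu's theorem writes the pull-back of $\psi_m$ as $\nu_E(\psi_m)\log|y|^2+u_m$. Here $u_m$ is quasi-psh with zero Lelong number at that point. Put $b=A_D(E)+(\nu_E(\psi_1)-\nu_E(\psi_2))/t$. Then $|y|^{2b-2}e^{u_1/t}$ is locally integrable. By Skoda's theorem and H\"older's inequality, so is $|y|^{\lambda(2b-2)}$ for every $\lambda\in(0,1)$. Thus $b\ge0$.

By \eqref{easy} and Lemma \ref{jensen}, $\vp(t)$ satisfies \eqref{val}. Conversely, let $\psi$ satisfy \eqref{val}. Take $\psi^*\in\K_t$ and $s<t$ with $J_s(\psi^*)<\infty$. Then $\psi_1=(1-\ep)\psi+\ep\psi^*$ defines a K\"ahler current, and it satisfies \eqref{val} with $t$ replaced by $t_1=(1-\ep)t+\ep s<t$.

Let $\psi_1'$ and $\vp_0'$ be the approximations \eqref{dem} of $\psi_1$ and $\vp_0$, with $\delta$ small. By \eqref{easy} and $\vp_0'\ge\vp_0-C$,
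\[
\nu_{E'}(\psi_1')-\nu_{E'}(\vp_0')\ge-(t_1+\delta)A_D(E')\qquad\text{for all }E'.
\]
Computing on a common log resolution of $D$ and the two ideals, we see that $e^{(\psi_1'-\vp_0')/(t_1+2\delta)}\in L^1(\mu)$. H\"older's inequality gives $J_{t_1+3\delta}(\psi_1')<\infty$, so $\psi_1'\in\K_t$. By \eqref{two}, $\vp(t)\ge\psi_1'-C\ge\psi_1-C$. Therefore $\nu_E(\vp(t))\le\nu_E(\psi_1)$, and we let $\ep\to0$.

(2) For $T_*<\tau<T_{\max}$ we have $0\in\K_\tau$. So $T(\vp_0)=T_{\max}$, $Z_\tau=\emptyset$, and $\vp(\tau)$ is bounded. Conversely, suppose that $\vp(t)$ is bounded. Lemma \ref{jensen} gives $e^{-\vp_0/t}\in L^1(\mu)$. The openness theorem \cite{Ber} says that if $u$ is quasi-psh and $e^{-u}$ is integrable, then so is $e^{-pu}$ for some $p>1$. We apply it to $u=\vp_0/t+\sum(1-\beta_i)\log|s_i|^2$ and get $t>T_*$.

If $x\notin Z_t$, then by \eqref{two} the function $\vp(s)$ is bounded near $x$ for all $s$ close to $t$. Conversely, let $\nu(\vp(s),x)=0$ with $0<s<t$. Choose $\tau$ with $\max\{t,T_*\}<\tau<T_{\max}$, and write $t=(1-\lambda)s+\lambda\tau$. The function $\psi=(1-\lambda)\vp(s)$ satisfies $\theta_t+dd^c\psi\ge\lambda\theta_\tau$. Since $J_{\tau'}(0)<\infty$ for some $\tau'<\tau$, \eqref{holder} gives $J_{t'}(\psi)<\infty$ for some $t'<t$. By Lemma \ref{K}, $x\notin Z_t$. \QEDB

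\noindent{\bf Proof of Theorem \ref{C}.} Suppose first that $F'\le L$ on all of $\mathbb R\times M$, with $L>0$. Then $F\ge Lr-C$ when $r$ is bounded above. Let $u$ be $\omega_0$-psh with zero Lelong numbers, and let $u_j(t)$ solve \eqref{eqj} with data $u_{0,j}\searrow u$. The maximum principle bounds each $u_j$ on finite time intervals, so $u_j$ exists for all time. The sequence decreases to a limit $\mathcal S_tu$. If $u'$ is another datum, the maximum principle and Dini's argument give
\begin{equation}\label{S1}
\mathcal S_tu\le u_j'(t)+e^{Lt}\sup_M(u-u'_{0,j})_+ .
\end{equation}
In particular $\mathcal S_tu$ does not depend on the approximation.

Fix $0<\tau\le1/(2L)$, and solve
\[
(\omega_0+dd^c\phi)^n=c_0e^{-(L+1/\tau)u_{0,j}}\mu_j,\qquad\sup\phi=0 .
\]
By the theorems of Skoda and Ko\l odziej, $|\phi|+|\log c_0|\le C$. Put
\[
W=\Big(1-\frac t\tau\Big)u_{0,j}+\frac t\tau\phi+nt\log\frac t\tau-At,\qquad0\le t\le\tau .
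\]
Then $F(W,z)\ge Lu_{0,j}-C-A/2$, so $W$ is a subsolution of \eqref{eqj} for large $A$. Hence
\begin{equation}\label{S2}
\mathcal S_tu\ge\Big(1-\frac t\tau\Big)u-C_\tau\,t(1+|\log t|),\qquad0<t\le\tau .
\end{equation}
By the uniform Skoda theorem \cite{Zer}, $C_\tau$ is uniform when $u$ ranges in an $L^1$-compact family of functions with zero Lelong numbers.

By \eqref{S2} and its iterates, the $u_j$ are uniformly bounded on compact subintervals of $(0,\infty)$. On such an interval we can cut $F$ off outside their range, so that (F) holds. Theorem \ref{A}, applied from a positive initial time with bounded data, shows that $\vp(t)=\mathcal S_t\vp_0$ solves the equation and has the stated regularity. By \eqref{S1} and \eqref{S2}, $\vp(t)\to\vp_0$ in $L^1$. If $\vp_0$ is continuous, the same inequalities and Dini's theorem give uniform convergence.

Let $v$ be another solution that is locally bounded for $t>0$. After a cut-off, Theorem \ref{A} gives $v(\delta+t)=\mathcal S_tv(\delta)$ for $\delta>0$. Then \eqref{S1} and Hartogs' lemma give $v\le\vp$. Apply \eqref{S2} to the compact family $\{v(\delta)\}$ and let $\delta\to0$. We find that $v(t)\ge\vp_0-o(1)$ uniformly on $M$ as $t\to0$. So \eqref{S1} gives $\vp(t)\le v(\delta+t)+e^{Lt}o(1)$ as $\delta\to0$. Hence $v=\vp$.

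In case (1) of the theorem, cut $F$ off for $r\ge\sup\vp_0+1$. In case (2), cut it off also for $r\le\inf\vp_0-1$. The new function has $F'\le L$. By \eqref{S1} and \eqref{S2}, the solution just constructed stays for a short time in the region where $F$ is unchanged. Two solutions in the stated class solve the same cut-off equation on each compact time interval, if the cut-off is taken far enough out. So they coincide. \QEDB

\end{document}
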